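\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\AC}{\text{-}\mathsf{AC}_0}
\newcommand{\CA}{\text{-}\mathsf{CA}_0}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\Prv}{\mathsf{Pr}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Mod}{\mathsf{Mod}}
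\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{{\upharpoonright}}

\title{Incompleteness via ordinals in the analytical hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walsh used ordinal analysis to show that no $\Pi^1_1$-sound, $\Sigma^1_1$-definable extension of $\Sigma^1_1\AC$ proves its own $\Pi^1_1$-soundness, and indeed that there is no infinite sequence of such theories in which each proves the $\Pi^1_1$-soundness of the next. We classify the analogues of the stronger statement for all choices of the three analytical classes involved, both over $\ACA_0$ and for sufficiently strong theories. The analogue for $\Pi^1_n$-soundness holds over $\ACA_0$. The analogue for $\Sigma^1_n$-soundness always fails over $\ACA_0$, but holds over $\Sigma^1_n\AC$ exactly when $n\geq 2$. Over $\ACA_0$, one explicit family of analogues is independent of $\ZFC$, and we decide all the others.
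\end{abstract}

\maketitle

\section{Introduction}

A second incompleteness theorem says that a relation of the form ``$U$ proves the soundness of $T$'' is irreflexive. A proof of such a theorem by ordinal analysis shows more. It assigns ordinals to theories so that $T$ receives a smaller ordinal than $U$, and such an assignment exists just in case the relation is well-founded. In this paper we determine which incompleteness theorems in the analytical hierarchy can be strengthened in this way.

Our starting point is the following theorem from \cite{W}. Here $\RFN_\Gamma(T)$ is the sentence saying that every $\Gamma$ theorem of $T$ is true.

\begin{theorem}[Walsh]\label{walsh}
No $\Pi^1_1$-sound, $\Sigma^1_1$-definable extension $T$ of $\Sigma^1_1\AC$ proves $\RFN_{\Pi^1_1}(T)$. More strongly, no sequence $(T_i)_{i<\omega}$ of such theories satisfies $T_i\vdash\RFN_{\Pi^1_1}(T_{i+1})$ for all $i$.
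\end{theorem}

The first assertion is now well understood. Towsner and Walsh \cite{TW} classified its eight variants at the first level of the analytical hierarchy. An argument supplied by their referee extends to every level, as observed by Jeon \cite[\S2.1]{J} and by Suzuki and Yokoyama \cite[\S2]{SY}. By a \emph{class} we mean one of $\Sigma^1_n$ and $\Pi^1_n$ for $n\geq1$. We call $n$ its \emph{level} and write $\widehat\Gamma$ for the dual of $\Gamma$.

\begin{theorem}[\cite{TW,J,SY}]\label{known}
For every class $\Gamma$, no $\Gamma$-sound, $\widehat\Gamma$-definable extension $T$ of $\ACA_0$ proves $\RFN_\Gamma(T)$.
\end{theorem}

This is proved by a reduction to G\"odel's theorem, and it is symmetric in $\Sigma$ and $\Pi$. We extend the full Theorem \ref{walsh} to every level, and find that the symmetry breaks. A \emph{base theory} is a true, primitive recursively axiomatized extension of $\ACA_0$, and $\ACA$ is $\ACA_0$ with full induction.

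\begin{theorem}\label{main}
Let $n\geq 1$.
\begin{enumerate}
\item No sequence $(T_i)_{i<\omega}$ of $\Pi^1_n$-sound, $\Sigma^1_n$-definable extensions of $\ACA_0$ satisfies $T_i\vdash\RFN_{\Pi^1_n}(T_{i+1})$ for all $i$.
\item If $n\geq2$, no sequence $(T_i)_{i<\omega}$ of $\Sigma^1_n$-sound, $\Pi^1_n$-definable extensions of $\Sigma^1_n\AC$ satisfies $T_i\vdash\RFN_{\Sigma^1_n}(T_{i+1})$ for all $i$.
\item There is a sequence $(T_i)_{i<\omega}$ of true, $\Pi^1_n$-definable extensions of $\ACA$ such that $T_i\vdash\RFN_{\Sigma^1_n}(T_{i+1})$ for all $i$. If $n=1$, then $\ACA$ may be replaced by any base theory.
\end{enumerate}
\end{theorem}

So the choice principle in Theorem \ref{walsh} can be removed on the $\Pi$ side at every level, and on the $\Sigma$ side at none. The theories in (3) are defined in the obvious way. Each consists of the base theory, one further sentence, and all true $\Pi^1_n$ sentences.

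Theorem \ref{main} is part of a complete classification, in which the three classes vary independently.

\begin{definition}
A \emph{$(\Gamma,\Theta,\Lambda)$-chain over $B$} is a sequence $(T_i)_{i<\omega}$ of $\Gamma$-sound, $\Theta$-definable extensions of $B$ such that $T_i\vdash\RFN_\Lambda(T_{i+1})$ for all $i$. If there is no such chain, the triple $(\Gamma,\Theta,\Lambda)$ is \emph{well-founded over $B$}.
\end{definition}

For sufficiently strong theories, which is the setting of \cite{TW}, the answer is short.

\begin{theorem}\label{strong}
A triple $(\Gamma,\Theta,\Lambda)$ is well-founded over some base theory if and only if each of $\Gamma$ and $\Lambda$ contains both $\widehat\Theta$ and $\Pi^1_1$.
\end{theorem}

Over $\ACA_0$ the answer involves set theory. Call $(\Gamma,\Theta,\Lambda)$ \emph{regular} if for some $n$ we have $\Theta\subseteq\Sigma^1_n$ and $\Pi^1_n\subseteq\Gamma\cap\Lambda$. Call it \emph{$n$-critical} if $\Theta=\Pi^1_n$, both $\Gamma$ and $\Lambda$ have level greater than $n$, and at least one of them is $\Sigma^1_{n+1}$.

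\begin{theorem}\label{aca}
Fix a triple of classes, and consider the statement that it is well-founded over $\ACA_0$.
\begin{enumerate}
\item If the triple is regular, the statement is provable in $\ZFC$.
\item If the triple is $n$-critical with $n\geq3$, the statement is independent of $\ZFC$, provided that $\ZFC$ is consistent. It is false if $V=L$. Under projective determinacy it is true exactly when $n$ is odd.
\item In every other case the statement is refutable in $\ZFC$.
\end{enumerate}
\end{theorem}

For example, $\ZFC$ does not decide whether there is a sequence of $\Sigma^1_4$-sound, $\Pi^1_3$-definable extensions of $\ACA_0$, each proving the $\Sigma^1_4$-soundness of the next.

The positive statements have several predecessors. For recursively enumerable theories, the case $n=1$ of Theorem \ref{main}(1) is due to Pakhomov and Walsh \cite{PW}. Jeon \cite{J} considers recursively enumerable theories with an oracle for true sentences of the dual class. He proves well-foundedness for $\Pi^1_1$ over $\ACA_0$ and for $\Sigma^1_2$ over $\Sigma^1_2\AC$, and also treats $\Pi^1_2$. By passing to finite subtheories, one can deduce the corresponding cases of Theorem \ref{main}(1) and (2) from such oracle results. At arbitrary levels, Ichikawa \cite{I} constructs norms from the reduction property. To see that they are well-founded he adapts the argument of \cite{PW} on the $\Pi$ side and compares heights of $\beta_{n-1}$-models on the $\Sigma$ side. He also obtains independence results, for the linearity of implication between sentences. On the negative side, descending sequences for arithmetical reflection appear in \cite{PW}, and Jeon shows that his characterization of $\Sigma^1_2$ ordinal analysis needs choice. The main novelties here are the descending sequences above the first level and the resulting classification.

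Let's describe the proofs. All of the positive results come from one ordinal assignment. We regard a definition of a set of ordinal notations as a notation in its own right, and we assign to $T$ the supremum of the notations that $T$ proves to be well-founded. If $T$ is definable, the set of these notations is itself a notation. A theory that proves reflection for $T$ proves this notation well-founded, and so has a larger ordinal. As in \cite{W}, no self-referential sentence is constructed. Unlike in \cite{W}, no boundedness theorem is needed, which is why the proof works at every level.

For the negative results we iterate reflection along a definable tree that has an infinite path, but that appears to have none in suitable $\omega$-models. The principal tree expresses the following truth: if a certain deterministic Henkin construction for a sentence $\chi$ never gets stuck, then $\chi$ has an $\omega$-model. Inside an $\omega$-model of $\chi$ the construction never gets stuck. But by Friedman's incompleteness theorem, some $\omega$-model of $\chi$ contains no $\omega$-model of $\chi$. The complexity of the tree depends on the cost of making the construction deterministic, and that is where descriptive set theory enters.

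The paper is organized as follows. In \S\ref{prelim} we fix conventions. In \S\ref{positive} we prove the well-foundedness results, and in \S\ref{negative} we construct descending sequences. In \S\ref{assembly} we derive the main theorems, using one consistency result whose proof is deferred to \S\ref{forcing}. We close in \S\ref{open} with two questions.

\section{Preliminaries}\label{prelim}

We work in $\ZFC$ and follow \cite{S} on second-order arithmetic. A sentence is \emph{true} if it holds in $\N=(\omega,\mathcal P(\omega))$. All classes are lightface.

\subsection{Formulas and theories}

A $\Sigma^1_n$ formula has $n$ alternating blocks of set quantifiers, the first existential, followed by an arithmetical matrix. Blocks may be empty, so each class contains the classes of lower level. Up to equivalence in $\ACA_0$, each class is closed under $\wedge$ and $\vee$, the class $\Sigma^1_n$ is closed under existential number quantifiers, and $\Pi^1_n$ is closed under universal ones. In $\Sigma^1_n\AC$, and hence in $\N$, both are closed under both number quantifiers. A \emph{$\forall\Gamma$ formula} is a $\Gamma$ formula preceded by universal number quantifiers. The $\forall\Gamma$ theorems of a $\Gamma$-sound theory are true. We will use the fact that $\ACA_0$ is axiomatized by a single $\Pi^1_2$ sentence.

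Each class $\Gamma$ has a partial truth predicate $\True_\Gamma\in\Gamma$. Its Tarski biconditionals, with number parameters, are provable in $\ACA_0$, and $\ACA_0$ proves that they are so provable.

A $\Theta$-definable theory $T$ comes with a $\Theta$ formula $\tau$ that defines its set of axioms in $\N$. The formula $\Prv_T(x)$ says that $x$ has a proof all of whose non-logical axioms satisfy $\tau$, and
$$\RFN_\Lambda(T):=\forall\varphi\in\Lambda\,\big(\Prv_T(\varphi)\to\True_\Lambda(\varphi)\big).$$
Base theories and their finite extensions carry their usual primitive recursive definitions. We say that $T$ \emph{extends} $B$ if $T$ proves the axioms of $B$; we never require this fact to be provable. Instantiating a universal quantifier uses no non-logical axioms. Hence for every $\forall\Lambda$ formula $\varphi(x)$,
\begin{equation}\label{uniform}
\ACA_0+\RFN_\Lambda(T)\vdash\forall x\,\big(\Prv_T(\varphi(\dot x))\to\varphi(x)\big).
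\end{equation}

\subsection{Incompleteness for $\omega$-models}

A set $W$ codes the $\omega$-model $\{(W)_j\mid j\in\omega\}$. Let $\Mod(\chi)$ be the $\Sigma^1_1$ formula saying that some set codes an $\omega$-model of the sentence $\chi$. Satisfaction is witnessed here by a valuation of the instances of subformulas of $\chi$, as in \cite[VII.2.1]{S}. For the following theorem see \cite[VIII.5.6]{S} or \cite{St}.

\begin{theorem}[Friedman]\label{friedman}
If a sentence $\chi$ implies $\ACA_0$ and has an $\omega$-model, then $\chi\wedge\neg\Mod(\chi)$ has an $\omega$-model.
\end{theorem}

\subsection{Uniformization and bases}

A \emph{path} through a set of finite sequences is a function $f\in\omega^\omega$ all of whose nonempty initial segments lie in the set.

\begin{definition}
A class $\Gamma$ has \emph{number uniformization} if every $\Gamma$ subset of $\omega\times\omega$ contains the graph of a $\Gamma$ partial function with the same domain. The class $\Pi^1_n$ has the \emph{basis property} if every $\Pi^1_n$ tree on $\omega$ that has a path has a $\Delta^1_n$ path.
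\end{definition}

The following facts are classical; see \cite[4B, 5A, 6B]{M}.

\begin{theorem}\label{classical}
The class $\Sigma^1_2$ has number uniformization. If $V=L$, so does $\Sigma^1_n$ for all $n\geq2$. Under projective determinacy, so do $\Sigma^1_n$ for even $n$ and $\Pi^1_n$ for odd $n$.
\end{theorem}

\begin{lemma}\label{unif-basis}
If $n\geq2$ and $\Pi^1_n$ has number uniformization, then $\Pi^1_n$ has the basis property.
\end{lemma}

\begin{proof}
Let $K$ be a $\Pi^1_n$ tree with a path, and let $E$ be the set of its nodes that lie on a path. Then $s\notin E$ if and only if some well-founded tree contains every $s'$ with $s\cat s'\in K$. Since $n\geq2$, this condition is $\Sigma^1_n$. So we may uniformize $\{(s,y)\mid s\cat y\in E\}$ by a $\Pi^1_n$ partial function $g$. The path given by $f(i)=g(f\rest i)$ is a total function with a $\Pi^1_n$ graph, so it is $\Delta^1_n$.
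\end{proof}

The description of $E$ in this proof is the classical argument that the projective classes above the first level are closed under the Suslin operation. We will use it again in Lemma \ref{predicates}.

\section{Well-foundedness}\label{positive}

\subsection{The key lemma}

Fix a class $\Theta$ and a primitive recursive pairing bijection $\langle\cdot,\cdot\rangle$. Define
$$b\prec\langle e,p\rangle\ :\Longleftrightarrow\ \text{$e$ codes a $\Theta$ formula $\theta(x)$ and }\True_\Theta\big(\theta(\bar b)\big),$$
where $\theta$ has no free variable other than $x$. This relation is $\Theta$, provably in $\ACA_0$. The coordinate $p$ is padding. It will store a proof, which saves us an existential number quantifier.

Call $a$ \emph{accessible} if no infinite $\prec$-descending sequence starts at $a$. An accessible $a$ has an ordinal rank $|a|=\sup\{|b|+1\mid b\prec a\}$. Neither the accessibility nor the rank of $\langle e,p\rangle$ depends on $p$.

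\begin{definition}
A formula $A(a)$ is an \emph{accessibility predicate} for $\Theta$ over a base theory $B$ if:
\begin{enumerate}[(i)]
\item every $a$ such that $\N\models A(a)$ is accessible;
\item $B\vdash\forall a\,\big(\forall b\,(b\prec a\to A(b))\to A(a)\big)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{key}
Suppose that some accessibility predicate $A$ for $\Theta$ over $B$ is equivalent in $B$ both to a $\forall\Gamma$ formula and to a $\forall\Lambda$ formula. Then $(\Gamma,\Theta,\Lambda)$ is well-founded over $B$.
\end{lemma}

\begin{proof}
Let $A^*(e)$ be a $\forall\Lambda$ formula equivalent in $B$ to $\forall p\,A(\langle e,p\rangle)$. It is also equivalent in $B$ to a $\forall\Gamma$ formula. So if $T$ is a $\Gamma$-sound extension of $B$ and $T\vdash A^*(\bar d)$, then $\langle d,0\rangle$ is accessible by (i). We may therefore define
$$|T|:=\sup\big\{|\langle d,0\rangle|+1\ \big|\ T\vdash A^*(\bar d)\big\}.$$
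Let $T$ and $U$ be $\Gamma$-sound extensions of $B$. Suppose that $T$ is defined by $\tau\in\Theta$ and that $U\vdash\RFN_\Lambda(T)$. It suffices to show that $|T|<|U|$.

\begin{claim}
There is a $\Theta$ formula $\theta(b)$ that is equivalent in $\N$ to the following statement, and implies it in $\ACA_0$: ``$b=\langle d,p\rangle$, where $p$ is a proof of $A^*(\bar d)$ whose non-logical axioms satisfy $\tau$.''
\end{claim}

If $\Theta=\Pi^1_n$, the statement is already $\Pi^1_n$ in $\ACA_0$. If $\Theta=\Sigma^1_n$, write $\tau(x)$ as $\exists X\,\tau_0(x,X)$, where $\tau_0$ is $\Pi^1_{n-1}$ (arithmetical if $n=1$). Then replace the last clause by ``there is a set $W$ such that $\tau_0(x,(W)_x)$ for each non-logical axiom $x$ of $p$.'' This proves the claim.

Let $e$ be the code of $\theta$. The $\prec$-predecessors of $\langle e,0\rangle$ are the pairs $\langle d,p\rangle$ such that $p$ is a $T$-proof of $A^*(\bar d)$. So $\langle e,0\rangle$ is accessible, and its rank is $|T|$.

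Now reason in $U$. If $\theta(\langle d,p\rangle)$, then $\Prv_T(A^*(\dot d))$. By (\ref{uniform}) we get $A^*(d)$, and so $A(\langle d,p\rangle)$. Thus, for every $q$, all predecessors of $\langle e,q\rangle$ satisfy $A$. By (ii), $A^*(e)$ holds.

We have shown that $U\vdash A^*(\bar e)$. Hence $|U|>|\langle e,0\rangle|=|T|$.
\end{proof}

\subsection{Four accessibility predicates}

\begin{lemma}\label{predicates}
There are accessibility predicates as follows. Complexity is measured up to equivalence in the base theory named.
\begin{enumerate}[(a)]
\item For $\Sigma^1_n$ over $\ACA_0$, one that is $\Pi^1_n$.
\item For $\Pi^1_n$ over $\Sigma^1_n\AC$, where $n\geq2$, one that is $\Sigma^1_n$.
\item For $\Pi^1_1$ over $\Pi^1_1\CA$, one that is both $\Sigma^1_2$ and $\Pi^1_2$.
\item For $\Pi^1_n$ over $\ACA_0$, one that is both $\forall\Sigma^1_{n+1}$ and $\forall\Pi^1_{n+1}$, provided that $\Pi^1_n$ has the basis property.
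\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $b\prec a$ as $\exists X\,\psi(b,a,X)$, where $\psi$ is $\Pi^1_{n-1}$ (arithmetical if $n=1$). Let
$$A(a):=\neg\exists f\,\exists W\,\big(f(0)=a\wedge\forall i\;\psi(f(i+1),f(i),(W)_i)\big).$$
Condition (i) holds by countable choice in the metatheory. For (ii), suppose that $f$ and $W$ witness $\neg A(a)$. Then $f(1)\prec a$, and shifting $f$ and $W$ by one place gives witnesses to $\neg A(f(1))$.

(b) Say that $K$ \emph{covers} $a$ if $K$ contains every sequence $(b_1,\dots,b_l)$, $l\geq0$, with $a\succ b_1\succ\dots\succ b_l$. This is a $\forall\Sigma^1_n$ condition, so it is $\Sigma^1_n$ in $\Sigma^1_n\AC$. Let $A(a)$ say that some tree without a path covers $a$. Since $n\geq2$, this is $\Sigma^1_n$, and (i) is clear.

For (ii), reason in $\Sigma^1_n\AC$ and assume $A(b)$ for all $b\prec a$. Then for \emph{every} $b$ there is a tree $K$ without a path such that either $b\not\prec a$ or $K$ covers $b$. This property of $b$ and $K$ is $\Sigma^1_n$, so we can choose a sequence $(K_b)_b$ of such trees. The tree consisting of the empty sequence and all $b\cat s$ with $s\in K_b$ has no path, and it covers $a$.

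(c) Let $A(a)$ say that no infinite descending sequence starts at $a$. This is $\Pi^1_2$, and it satisfies (i) and (ii). In $\Pi^1_1\CA$ the relation $\prec$ exists as a set, so $A(a)$ holds if and only if some tree without a path covers $a$. The latter statement is $\Sigma^1_2$, because $\Pi^1_1\CA$ proves $\Sigma^1_1\AC$.

(d) Let $S(c,f)$ be a universal $\Sigma^1_n$ formula, with $c$ a number and $f$ a function. Let
$$A(a):=\forall c\;\neg\Big[\exists f\,\exists j\,\big(S(c,f)\wedge f(j)=a\big)\ \wedge\ \forall f\,\big(S(c,f)\to\forall i\;f(i+1)\prec f(i)\big)\Big].$$
The formula in brackets is the conjunction of a $\Sigma^1_n$ formula and a $\Pi^1_n$ formula, so $A$ has the stated complexity. If $a$ is not accessible, the basis property gives a $\Delta^1_n$ descending sequence $f$ starting at $a$. Then $\{f\}$ is $\Sigma^1_n$, and an index $c$ for it refutes $A(a)$. This proves (i). For (ii), if $c,f,j$ witness $\neg A(a)$, then $f(j+1)\prec a$, and $c,f,j+1$ witness $\neg A(f(j+1))$.
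\end{proof}

Note that in (d) the basis property is only assumed to be true. The theories need not prove it.

\section{Descending Sequences}\label{negative}

\subsection{Constant sequences}

We first dispose of the triples for which even the incompleteness theorem fails. The argument follows \cite{TW}; see also \cite{SY}.

\begin{lemma}\label{constant}
If $\widehat\Theta\not\subseteq\Gamma$ or $\widehat\Theta\not\subseteq\Lambda$, then there is a constant $(\Gamma,\Theta,\Lambda)$-chain over every base theory $B$.
\end{lemma}

\begin{proof}
The hypothesis says that $\Gamma\subseteq\Theta$ or $\Lambda\subseteq\Theta$. Let $l$ exceed the levels of $\Theta$ and $\Lambda$, and let $U$ be the true theory $B+\Sigma^1_l\AC+\RFN_\Lambda(\emptyset)$. In $U$, the sentences $\RFN_\Lambda(U)$ and $\RFN_\Theta(U)$ are equivalent to true sentences $\rho\in\Lambda$ and $\delta\in\Theta$, respectively.

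If $\Lambda\subseteq\Theta$, define $T$ by the formula $x\in U\wedge\rho$. Then $T$ has the same axioms as $U$. It proves $\RFN_\Lambda(T)$ by cases on $\rho$, since if $\rho$ fails then $T$ is empty.

If $\Gamma\subseteq\Theta$, define $T$ by the formula $\delta\wedge(x\in U\vee x=\ulcorner\neg\delta\urcorner)$. Then $T=U+\neg\delta$. So $T$ proves that $T$ is empty, and hence proves $\RFN_\Lambda(T)$. If $T$ proved a false $\Theta$ sentence $\varphi$, the true theory $U+\neg\varphi$ would prove $\RFN_\Theta(U)$, and hence its own consistency. So $T$ is $\Theta$-sound.
\end{proof}

The rest of this section is devoted to the following proposition.

\begin{proposition}\label{chains}
Let $B$ be a base theory, and suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $k=m=1$;
\item $k=2$ and $m=1$;
\item $k=m\geq2$;
\item $k=m+1\geq3$ and $\Sigma^1_m$ has number uniformization.
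\end{enumerate}
In cases (b)--(d), suppose also that $B$ is $\ACA$ plus a true $\Pi^1_k$ sentence. Then for every class $\Lambda\supseteq\Sigma^1_m$ there is a $(\Sigma^1_k,\Pi^1_m,\Lambda)$-chain over $B$. If $\Lambda\subseteq\Sigma^1_k$, there is one that consists of true theories.
\end{proposition}

\subsection{Reflection along a tree}

Fix a base theory $B$, numbers $1\leq m\leq k$, and a class $\Lambda\supseteq\Sigma^1_m$. Let $\Tr_m$ be the set of true sentences of the form $\True_{\Pi^1_m}(\bar j)$, with its obvious $\Pi^1_m$ definition. Over $\ACA_0$ it axiomatizes the true $\Pi^1_m$ sentences. The next lemma is a standard observation.

\begin{lemma}\label{oracle}
For every sentence $\rho$ and every class $\Xi\supseteq\Sigma^1_m$,
$$\ACA_0\vdash\RFN_\Xi(B+\rho)\to\RFN_\Xi(B+\rho+\Tr_m).$$
\end{lemma}

\begin{proof}
Let $\zeta(F,x)$ be a $\Xi$ formula equivalent in $\ACA_0$ to
$$\big(\forall j\in F\ \True_{\Pi^1_m}(j)\big)\to\True_\Xi(x),$$
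where $F$ ranges over codes of finite sets. Reason in $\ACA_0$. Suppose we are given a proof of a $\Xi$ sentence $\varphi$ from $B+\rho+\Tr_m$. Let $F$ be the set of $j$ such that $\True_{\Pi^1_m}(\bar j)$ is one of its axioms outside $B+\rho$. Then $\True_{\Pi^1_m}(j)$ holds for each $j\in F$. By the deduction theorem and the Tarski biconditional for $\varphi$, the theory $B+\rho$ proves $\zeta(\bar F,\ulcorner\varphi\urcorner)$. Reflection gives $\zeta(F,\varphi)$, and hence $\True_\Xi(\varphi)$.
\end{proof}

Let $t(s)$ be a $\Pi^1_m$ formula, regarded as defining a set of finite sequences. By the fixed point lemma there is a formula $R(s)$ such that
\begin{equation}\label{fixed}
\ACA_0\vdash R(s)\leftrightarrow\forall y\,\Big(t(s\cat y)\to\RFN_\Lambda\big(B+R(\overline{s\cat y})\big)\Big).
\end{equation}
Since $\Sigma^1_m\subseteq\Lambda$, the formula $R$ is equivalent in $\ACA_0$ to a $\forall\Lambda$ formula.

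\begin{lemma}\label{iteration}
Suppose that $s_0$ lies on a path through $t^{\N}$ and that $B+R(\bar s_0)$ is $\Sigma^1_k$-sound. Then there is a $(\Sigma^1_k,\Pi^1_m,\Lambda)$-chain over $B$, and it consists of true theories if $\Lambda\subseteq\Sigma^1_k$.
\end{lemma}

\begin{proof}
Let $s_0,s_1,\dots$ be consecutive initial segments of the path, and put
$$T_i:=B+R(\bar s_i)+\Tr_m.$$
The sentence $t(\bar s_{i+1})$ is true and $\Pi^1_m$, so $T_i$ proves it. By (\ref{fixed}), $T_i$ proves $\RFN_\Lambda(B+R(\bar s_{i+1}))$. By Lemma \ref{oracle}, $T_i$ proves $\RFN_\Lambda(T_{i+1})$.

Since $R$ is equivalent to a $\forall\Lambda$ formula, (\ref{uniform}) also gives $T_i\vdash R(\bar s_{i+1})$. So $T_0$ extends every $T_i$. By Lemma \ref{oracle} with $\Xi=\Sigma^1_k$, the theory $T_0$ is $\Sigma^1_k$-sound, and therefore so is every $T_i$. If $\Lambda\subseteq\Sigma^1_k$, then each $R(\bar s_i)$ is equivalent to a $\forall\Sigma^1_k$ theorem of $T_0$, so it is true.
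\end{proof}

\begin{lemma}\label{progressive}
Let $M$ be an $\omega$-model of $B+\neg R(\bar s)$. Then there is a function $f\supset s$, definable over $M$, such that $M\models t(f\rest l)$ for all $l$ greater than the length of $s$.
\end{lemma}

\begin{proof}
By (\ref{fixed}) there is a $y$ such that $M\models t(s\cat y)$ and $B+R(\overline{s\cat y})$ proves a sentence that is false in $M$. As $M\models B$, we get $M\models\neg R(s\cat y)$. Take the least $y$ with $M\models t(s\cat y)\wedge\neg R(s\cat y)$, and repeat.
\end{proof}

Our main use of these lemmas is through the following criterion.

\begin{lemma}\label{criterion}
Suppose that $t^{\N}$ has a path. Suppose also that every true $\Pi^1_k$ sentence holds in some $\omega$-model $M$ of $B$ such that no path through $t^M$ is definable over $M$. Then the conclusion of Lemma \ref{iteration} holds.
\end{lemma}

\begin{proof}
Let $s_0$ be the empty sequence. By Lemma \ref{progressive}, each such $M$ satisfies $R(\bar s_0)$. So $B+R(\bar s_0)$ is consistent with every true $\Pi^1_k$ sentence, which means that it is $\Sigma^1_k$-sound.
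\end{proof}

At the first level, an overspill argument in the style of Feferman and Spector \cite{FS} suffices.

\begin{proof}[Proof of Proposition \ref{chains}(a)]
By Kleene's normal form theorem, there is a primitive recursive tree such that the set $D$ of sequences lying on none of its paths is $\Pi^1_1$-complete. Let $t$ define this tree. By Lemma \ref{progressive} with $M=\N$, the sentence $R(\bar s)$ is true for each $s\in D$. So the $\Sigma^1_1$ set
$$\{s\mid B+R(\bar s)\text{ is $\Sigma^1_1$-sound}\}$$
contains $D$. Since $D$ is not $\Sigma^1_1$, this set also contains some $s_0\notin D$. Apply Lemma \ref{iteration}.
\end{proof}

\subsection{A Henkin construction}\label{henkin-section}

Fix $n\geq1$. We recall how to build an $\omega$-model of a $\Pi^1_{n+1}$ sentence while asking only $\Sigma^1_n$ questions.

Add set constants $C_0,C_1,\dots$ to the language. An \emph{item} is a $\Sigma^1_n$ sentence of the new language whose arithmetical matrix is in prenex form. An \emph{instance} of an item results from deleting its first quantifier and substituting a numeral or a constant, as appropriate. Instances of items are items.

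Let $p$ be a finite set of items. Conjoin its members, quantify the constants existentially, and use prenex operations to obtain a $\Sigma^1_n$ sentence $p^*$. Put $\Sat(p):=\True_{\Sigma^1_n}(p^*)$. An $\omega$-model $M$ of $\ACA_0$ satisfies $\Sat(p)$ if and only if the constants can be interpreted in $M$ so that $M\models p$.

Call a $\Pi^1_{n+1}$ sentence \emph{normal} if its matrix is in prenex form. For a normal $\chi=\forall\vec X\,\sigma(\vec X)$, with $\sigma\in\Sigma^1_n$, consider the following tasks that can be performed on $p$:
\begin{enumerate}
\item given a tuple $\vec C$ of constants, add $\sigma(\vec C)$;
\item given $x$ and $j$, add either $\bar x\in C_j$ or its negation;
\item given an item that begins with $\forall$ and one of its instances, add that instance if the item is in $p$;
\item given an item that begins with $\exists$, add some instance of it if the item is in $p$.
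\end{enumerate}
List the tasks primitive recursively and uniformly in $\chi$, so that each occurs infinitely often. A \emph{$(\chi,i)$-successor} of $p$ is a possible result of performing the $i$th task on $p$. Let $\Step(\chi,i,p,q)$ be a $\Sigma^1_n$ formula saying that $\chi$ is normal, $q$ is a $(\chi,i)$-successor of $p$, and $\Sat(q)$.

\begin{lemma}\label{henkin}
Let $\chi$ be normal.
\begin{enumerate}
\item If $M$ is an $\omega$-model of $\ACA_0+\chi$ and $M\models\Sat(p)$, then for each $i$ there is a $q$ such that $M\models\Step(\chi,i,p,q)$.
\item Suppose that, for each $i$, $\Sat(p_i)$ is true and $p_{i+1}$ includes a $(\chi,i)$-successor of $p_i$. Then some set recursive in $(p_i)_{i<\omega}$ codes an $\omega$-model of $\chi$ in which, for a suitable interpretation of the constants, all of $\bigcup_ip_i$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Interpret the constants in $M$ so that $p$ holds, and perform the task in accordance with this interpretation. To witness an existential set quantifier, reinterpret a constant that does not occur in $p$.

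(2) Let $H=\bigcup_ip_i$, and interpret $C_j$ as $(W)_j:=\{x\mid(\bar x\in C_j)\in H\}$. Exactly one of $\bar x\in C_j$ and its negation is in $H$, so $W$ is recursive in the sequence. We show by induction on the number of quantifiers that each $\psi\in H$ holds in the model coded by $W$. If $\psi$ is quantifier-free, its truth value depends on finitely many statements $\bar x\in C_j$. Some $p_i$ contains $\psi$ and decides all of these, and $p_i$ is satisfiable, so $\psi$ holds. The inductive steps are provided by tasks (3) and (4). Finally, $\chi$ holds by task (1).
\end{proof}

In the remaining cases of Proposition \ref{chains} we take $n=k-1$. Then $\ACA_0$ is axiomatized by a $\Pi^1_k$ sentence, and every $\omega$-model satisfies full induction. So in applying Lemma \ref{criterion} it suffices to consider true normal sentences $\chi$ that imply $\ACA_0$ and the extra axiom of $B$. Every $\omega$-model of such a $\chi$ is a model of $B$.

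\begin{proof}[Proof of Proposition \ref{chains}(b)]
Here $n=1$. Let $P$ be the set of true $\Pi^1_1$ sentences. Consider the pairs $(Q,H)$ such that $Q$ is a set of $\Pi^1_1$ sentences, every $\Pi^1_1$ sentence outside $Q$ is false, and $H$ is the $\omega$-jump $Q^{(\omega)}$. They form a $\Sigma^1_1$ set. So there is a primitive recursive tree $K$ of sequences of triples whose paths project, on the first two coordinates, onto exactly the characteristic functions of these pairs. Let $t(s)$ be a $\Pi^1_1$ formula saying that $s\in K$ and that every sentence that $s$ places in $Q$ is true. Then $t^{\N}$ has a path. Every such path has $Q=P$, and so computes $P^{(\omega)}$.

Given a true $\chi$ as above, put $p_0=\emptyset$. Let $p_{i+1}$ consist of the least $q$ with $\Step(\chi,i,p_i,q)$ together with the $i$th true constant-free item. By Lemma \ref{henkin}(1) for $\N$, this is well defined. The sequence is recursive in $P$. So Lemma \ref{henkin}(2) gives an $\omega$-model $M$ of $\chi$ that satisfies all true $\Sigma^1_1$ sentences and has a code recursive in $P$. True $\Pi^1_1$ sentences hold in every $\omega$-model, so $t^M=t^{\N}$. Every function definable over $M$ is arithmetical in $P$, so none is a path through $t^M$. Apply Lemma \ref{criterion}.
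\end{proof}

\subsection{The higher levels}

\begin{proof}[Proof of Proposition \ref{chains}(c) and (d)]
Recall that $n=k-1$. In case (c) we have $m=n+1$, and in case (d) we have $m=n$. In both cases $m\geq2$. We abbreviate $(\chi,i,p)$ by $u$. Our first step is to make the Henkin construction deterministic.

\begin{claim}
There are a $\Sigma^1_m$ formula $\Sel(u,q)$ and a true $\Pi^1_{n+1}$ sentence $\kappa$ such that $\Sel$ defines a partial function in $\N$, and every $\omega$-model of $\ACA_0+\kappa$ satisfies
\begin{equation}\label{selector}
\forall u\,\forall q\,\big(\Sel(u,q)\to\Step(u,q)\big)\wedge\forall u\,\big(\exists q\,\Step(u,q)\to\exists q\,\Sel(u,q)\big).
\end{equation}
\end{claim}

In case (c), let $\Sel(u,q)$ say that $q$ is least with $\Step(u,q)$. This is the conjunction of a $\Sigma^1_n$ formula and a $\Pi^1_n$ formula, so it is $\Sigma^1_{n+1}$. We may take $\kappa$ to be $0=0$. In case (d), let $\Sel$ be a $\Sigma^1_n$ formula that uniformizes $\Step$ in $\N$. Then (\ref{selector}) is true. It is built from implications between $\Sigma^1_n$ formulas by conjunction and universal quantification. So it is equivalent in $\ACA_0$ to a $\Pi^1_{n+1}$ sentence, which we take as $\kappa$. This proves the claim.

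Let $\Run(\chi,l)$ say that there is a sequence $\emptyset=p_0,p_1,\dots,p_l$ such that $\Sel(\chi,i,p_i,p_{i+1})$ for all $i<l$. We write this as a $\Sigma^1_m$ formula by coding the finitely many set witnesses into one set. It has its intended meaning in every $\omega$-model of $\ACA_0$. Now let $t(s)$ say:
$$\text{for every normal $\chi$ less than the length of $s$,}\quad\Run\big(\chi,s(\chi)\big)\to\Mod(\chi).$$
Since $\Mod$ is $\Sigma^1_1$ and $m\geq2$, we may take $t$ to be $\Pi^1_m$.

\begin{claim}
There is a path through $t^{\N}$.
\end{claim}

We must find, for each normal $\chi$, an $l$ such that $\Run(\chi,l)\to\Mod(\chi)$ is true. If $\Run(\chi,l)$ fails for some $l$, we are done. Otherwise, since $\Sel$ defines a function in $\N$, the finite sequences witnessing $\Run(\chi,l)$ cohere into an infinite sequence $(p_i)_{i<\omega}$. By (\ref{selector}), $\Step(\chi,i,p_i,p_{i+1})$ is true for all $i$. So $\Mod(\chi)$ is true by Lemma \ref{henkin}(2).

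\begin{claim}
Every true $\Pi^1_{n+1}$ sentence holds in an $\omega$-model $M$ of $B$ such that $t^M$ has no path.
\end{claim}

Strengthen the given sentence to a true normal $\chi$ that implies $\ACA_0$, $\kappa$, and the extra axiom of $B$. By Theorem \ref{friedman} there is an $\omega$-model $M$ of $\chi\wedge\neg\Mod(\chi)$. Starting from $p_0=\emptyset$, Lemma \ref{henkin}(1) and (\ref{selector}) give $p_1,p_2,\dots$ such that
$$M\models\Sel(\chi,i,p_i,p_{i+1})\wedge\Sat(p_{i+1})\quad\text{for all $i$}.$$
Each finite initial segment of this sequence is coded by a number, so $M\models\Run(\chi,l)$ for every $l$. As $M\models\neg\Mod(\chi)$, no sequence of length greater than $\chi$ satisfies $t$ in $M$.

The last two claims are the hypotheses of Lemma \ref{criterion}.
\end{proof}

\begin{remark}\label{comprehension}
The theory $\Pi^1_1\CA$ is axiomatized by a $\Pi^1_3$ sentence. So Proposition \ref{chains}(d), with $m=2$ and $\Lambda=\Sigma^1_2$, gives a chain of true theories over $\Pi^1_1\CA$. Thus for $n=2$ we cannot replace $\Sigma^1_2\AC$ by $\Pi^1_1\CA$ in Theorem \ref{main}(2), although the former is $\Pi^1_3$-conservative over the latter \cite[\S IX.4]{S}.
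\end{remark}

\section{The Main Theorems}\label{assembly}

We need one more ingredient, which is proved in \S\ref{forcing}.

\begin{proposition}\label{consistency}
For each $n\geq3$ there is a generic extension of $L$ in which $\Pi^1_n$ has the basis property.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) follow from Lemma \ref{key} together with Lemma \ref{predicates}(a) and (b). Part (3) is Proposition \ref{chains}(a) and (c), with $k=m=n$ and $\Lambda=\Sigma^1_n$.
\end{proof}

True theories are $\Gamma$-sound for every $\Gamma$. So, whenever its hypotheses hold, Proposition \ref{chains} supplies a $(\Gamma,\Pi^1_m,\Lambda)$-chain over $B$ provided that $\Sigma^1_m\subseteq\Lambda$ and \emph{either} of $\Gamma$ and $\Lambda$ is $\Sigma^1_k$. We use it in this form below.

\begin{proof}[Proof of Theorem \ref{strong}]
Suppose that $\Gamma$ and $\Lambda$ contain $\widehat\Theta$ and $\Pi^1_1$. We apply Lemma \ref{key}. If $\Theta=\Sigma^1_n$, use Lemma \ref{predicates}(a). If $\Theta=\Pi^1_n$ with $n\geq2$, use Lemma \ref{predicates}(b). If $\Theta=\Pi^1_1$, then $\Gamma$ and $\Lambda$ have level at least $2$, and we use Lemma \ref{predicates}(c).

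Conversely, if one of $\Gamma$ and $\Lambda$ fails to contain $\widehat\Theta$, Lemma \ref{constant} gives a chain over every base theory. If both contain $\widehat\Theta$ but one fails to contain $\Pi^1_1$, then that one is $\Sigma^1_1$, and so $\Theta=\Pi^1_1$. Now Proposition \ref{chains}(a) gives a chain over every base theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aca}]
(1) This follows from Lemma \ref{key} and Lemma \ref{predicates}(a).

(2) Consider an $n$-critical triple with $n\geq2$. If $\Sigma^1_n$ has number uniformization, there is a chain over $\ACA_0$ by Proposition \ref{chains}(d). If $\Pi^1_n$ has the basis property, there is none, by Lemma \ref{key} and Lemma \ref{predicates}(d). Theorem \ref{classical} and Lemma \ref{unif-basis} now give the assertions about $V=L$ and projective determinacy. For $n\geq3$ the statement is thus false in $L$ and true in the model of Proposition \ref{consistency}.

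(3) Suppose that the triple is neither regular nor $n$-critical for any $n\geq3$. By Lemma \ref{constant} we may assume that $\widehat\Theta\subseteq\Gamma\cap\Lambda$. Since the triple is not regular, $\Theta=\Pi^1_n$ for some $n$. If $\Gamma$ or $\Lambda$ is $\Sigma^1_n$, apply Proposition \ref{chains}(a) or (c). Otherwise both have level greater than $n$. They cannot both contain $\Pi^1_{n+1}$, since the triple is not regular, so one of them is $\Sigma^1_{n+1}$. Hence the triple is $n$-critical, and $n\leq2$. For $n=1$, apply Proposition \ref{chains}(b). For $n=2$, apply Proposition \ref{chains}(d) and Theorem \ref{classical}.
\end{proof}

\section{Avoiding Large Cardinals}\label{forcing}

It remains to prove Proposition \ref{consistency}. Hoffelner \cite{Ho} has recently forced $\Pi^1_n$-uniformization over $L$ for any prescribed $n\geq3$. We need much less, and we give a direct proof. The method is not new. It combines the coding of Jensen and Solovay \cite{JS} with Harrington's idea of choosing the forcing itself to be definable and partially generic \cite{Ha}. Kanovei and Lyubetsky developed this method in \cite{KL1} and used it in \cite{KL2} to obtain $\Sigma^1_n$-separation for sets of integers. We adapt it to paths through trees.

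Fix $n\geq3$.

\begin{lemma}\label{family}
There are a $\Sigma^1_n$ formula $\beta(k)$ and generic extensions $V_A$ of $L$, for $A\in\mathcal P(\omega)\cap L$, such that:
\begin{enumerate}
\item $\beta$ defines $A$ in $V_A$;
\item the map sending $A$ to the theory of second-order arithmetic of $V_A$ belongs to $L$;
\item if $A\subseteq A'$, every $\Sigma^1_n$ sentence true in $V_A$ is true in $V_{A'}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{consistency} from Lemma \ref{family}]
Let $K_e(A)$ be the set of finite sequences defined in $V_A$ by the $e$th $\Pi^1_n$ formula. By (3), $A\subseteq A'$ implies $K_e(A')\subseteq K_e(A)$. By (2), the following construction can be carried out in $L$.

Identify $\omega$ with $\omega\times\omega$. We build increasing sets $A_e$ and decreasing infinite sets $I_e$, with $A_e$ disjoint from $I_e\times\omega$. Start with $A_0=\emptyset$ and $I_0=\omega$. At stage $e$, split $I_e$ into infinite sets $I'$ and $I''$, and let $A^*=A_e\cup(I'\times\omega)$.
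\begin{itemize}
\item If $K_e(A^*)$ has no path, put $A_{e+1}=A^*$ and $I_{e+1}=I''$.
\item Otherwise choose a path $f$ and some $j\in I'$. Put $A_{e+1}=A_e\cup(\{j\}\times\operatorname{graph}f)$ and $I_{e+1}=I'\setminus\{j\}$.
\end{itemize}
Let $A=\bigcup_eA_e$. In the first case $A\supseteq A^*$. So $K_e(A)$ has no path in $L$, and by absoluteness it has none in $V_A$. In the second case $A\subseteq A^*$, so $f$ is a path through $K_e(A)$. Its graph is the $j$th column of $A$, which is $\Sigma^1_n$ in $V_A$ by (1). So $f$ is $\Delta^1_n$ there. Hence $\Pi^1_n$ has the basis property in $V_A$.
\end{proof}

We now prove Lemma \ref{family}, with $L$ as the ground model.

\subsection{The forcing}

A \emph{system} is a pair $a=(\gamma,u)$, where $\gamma<\omega_1$, $L_\gamma\models\mathsf{ZF}^-$, and $u\in L_\gamma$ is a function from a set of ordinals to sets of subsets of $\omega$. A system $(\gamma',u')$ \emph{extends} $(\gamma,u)$ if:
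\begin{itemize}
\item $\gamma\leq\gamma'$, $\dom u\subseteq\dom u'$, and $u(\xi)\subseteq u'(\xi)$ for all $\xi\in\dom u$;
\item whenever $(\xi_1,c_1),\dots,(\xi_l,c_l)$ are distinct pairs with $\xi_j\in\dom u$ and $c_j\in u'(\xi_j)\setminus u(\xi_j)$, the tuple $(c_1,\dots,c_l)$ is Cohen generic over $L_\gamma$.
\end{itemize}
Nothing is required at new coordinates. Extension is transitive by the product lemma. A countable increasing sequence of systems has an upper bound, obtained by taking unions coordinatewise and a sufficiently large $\gamma$.

Let $\PP(u)$ consist of the finite partial functions $p$ on $\dom u$ with values $p(\xi)=(s,E)$. Here $s\in2^{<\omega}$ is the \emph{stem} and $E\subseteq u(\xi)$ is a finite set of \emph{promises}. We put $q\leq p$ if $\dom p\subseteq\dom q$ and, whenever $p(\xi)=(s,E)$ and $q(\xi)=(s',E')$, we have $s\subseteq s'$, $E\subseteq E'$, and every $i\geq|s|$ with $s'(i)=1$ lies in every member of $E$. Compatible conditions have a greatest lower bound, formed by taking the longer stems and the unions of the promises. So compatibility does not depend on $u$.

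Let $(\gamma',u')$ extend $(\gamma,u)$, and let $q\in\PP(u')$. Form $q^-\in\PP(u)$ by deleting the coordinates outside $\dom u$, and then the promises that are not in $u$. List the latter as $(\xi_1,c_1),\dots,(\xi_l,c_l)$. Say that a condition $r\leq q^-$ in $\PP(u)$ \emph{fits} a tuple $\vec\sigma\in(2^{<\omega})^l$ if $\sigma_j(i)=1$ whenever $r$ adds a $1$ at position $i$ to the stem of $q$ at $\xi_j$. We note two facts.
\begin{enumerate}[(F1)]
\item If $r$ fits a tuple of initial segments of the $c_j$, then $r$ is compatible with $q$.
\item For every $\vec\sigma$ there is an $r_0\leq q^-$ in $\PP(u)$ such that every $r\leq r_0$ in $\PP(u)$ fits an extension of $\vec\sigma$.
\end{enumerate}
The first is immediate. For the second, pad the stems of $q^-$ with zeros beyond the lengths of the $\sigma_j$, and then extend the $\sigma_j$ by ones.

\begin{lemma}\label{predense}
If $(\gamma',u')$ extends $(\gamma,u)$ and $D\in L_\gamma$ is dense in $\PP(u)$, then $D$ is predense in $\PP(u')$.
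\end{lemma}

\begin{proof}
Let $q\in\PP(u')$. The tuples $\vec\sigma$ that are fitted by some $r\in D$ below $q^-$ form a set in $L_\gamma$, which is dense by (F2). The generic tuple $\vec c$ meets this set. Apply (F1).
\end{proof}

A system \emph{decides} a set $Z$ if it either belongs to $Z$ or has no extension in $Z$. If $n\geq4$, use a universal $\Sigma_{n-3}$ formula to list as $(Z_\alpha)_{0<\alpha<\omega_1}$ all sets that are $\Sigma_{n-3}$-definable over $L_{\omega_1}$ with parameters. Define systems $a_\alpha=(\gamma_\alpha,u_\alpha)$, for $\alpha<\omega_1$, as follows. Let $a_0$ be the $<_L$-least system with $\dom u_0=\omega$ and $u_0(k)=\emptyset$ for all $k$. For $\alpha>0$, let $a_\alpha$ be the $<_L$-least system that extends all earlier ones, has a new real at each coordinate $k<\omega$, and, if $n\geq4$, decides $Z_\alpha$. The extension relation is $\Delta_1$ over $L_{\omega_1}$, so this sequence is $\Delta_{n-2}$ over $L_{\omega_1}$ without parameters. Since new reals appear at every stage, the $\gamma_\alpha$ are unbounded in $\omega_1$.

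Let $U$ be the coordinatewise union of the $u_\alpha$, and let $\PP=\bigcup_\alpha\PP(u_\alpha)$. This is a finite-support product of $\sigma$-centered posets, so it is ccc. Let $G$ be $\PP$-generic over $L$. By Lemma \ref{predense}, $G\cap\PP(u_\alpha)$ is generic over $L_{\gamma_\alpha}$. Put
$$J_A:=A\cup(\dom U\setminus\omega),\qquad V_A:=L[G\rest J_A].$$
A \emph{name over} $(\gamma,u)$ is a set $\dot x\in L_\gamma$ with $\dot x\subseteq\PP(u)\times\omega$. Its value is $\{i\mid\exists p\in G\ (p,i)\in\dot x\}$, and its \emph{support} is the union of the domains of the conditions in it. By the ccc, each real in $V_A$ is the value of a name over some $a_\alpha$ with support contained in $J_A$.

\subsection{Coding and homogeneity}

Let $\beta(k)$ say that there is an infinite $x\subseteq\omega$ such that $x\setminus c$ is finite for every $c\in U(k)$. The relation $c\in U(k)$ is $\Sigma_{n-2}$ over $L_{\omega_1}$. So in each $V_A$ it is $\Sigma_{n-2}$ over the hereditarily countable sets. By the usual translation it is $\Sigma^1_{n-1}$, via a formula that does not depend on $A$. Thus $\beta$ is $\Sigma^1_n$.

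\begin{proof}[Proof of Lemma \ref{family}(1)]
Finitely many members of $U(k)$ are mutually Cohen generic over $L_{\gamma_0}$, so they have infinite intersection. Hence, if $k\in A$, the generic real at coordinate $k$ witnesses $\beta(k)$ in $V_A$.

Let $k\notin A$, and suppose that $p\in\PP\rest J_A$ forces $\dot x$ to witness $\beta(k)$, where the support of $\dot x$ is contained in $J_A$. Choose $\alpha$ such that $p\in\PP(u_\alpha)$ and $\dot x$ is a name over $a_\alpha$. Pick $c\in U(k)\setminus u_\alpha(k)$. There are $q\leq p$ in $\PP\rest J_A$ and $h\in\omega$ such that $q$ forces $\dot x\setminus c\subseteq h$. Form $q^-$ and $\vec c$ with respect to $a_\alpha$, and note that $q^-\leq p$. Since $k\notin\dom q$, the tuple $(\vec c,c)$ is Cohen generic over $L_{\gamma_\alpha}$.

Consider the set of tuples $(\vec\sigma,\sigma)$ for which there are $r\leq q^-$ in $\PP(u_\alpha)$ and $(p',i)\in\dot x$ such that $r$ fits $\vec\sigma$, $r\leq p'$, $i\geq h$, and $\sigma(i)=0$. This set is in $L_{\gamma_\alpha}$. To see that it is dense, let $(\vec\sigma,\sigma)$ be given and take $r_0$ from (F2). As $r_0$ forces $\dot x$ to be infinite, it is compatible with $p'$ for some $(p',i)\in\dot x$ with $i\geq\max(h,|\sigma|)$. Let $r$ be their greatest lower bound. Extend $\vec\sigma$ so that $r$ fits it, and extend $\sigma$ by zeros.

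So $(\vec c,c)$ meets this set. By (F1), the resulting $r$ is compatible with $q$. But $r$ forces $i\in\dot x\setminus c$ for some $i\geq h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{family}(2)]
Any two conditions in $\PP\rest J_A$ have extensions with the same domain, the same stem lengths, and the same promises. The cones below these extensions are isomorphic, by exchanging the initial parts of the stems. So the trivial condition decides every sentence of second-order arithmetic. The map in question is therefore defined in $L$ by the forcing relation.
\end{proof}

\subsection{Elementarity}

For Lemma \ref{family}(3) it suffices to show that each $V_A$ agrees with $L[G]$ on $\Sigma^1_{n-1}$ formulas with real parameters from $V_A$. Indeed, a witness in $V_A$ to a $\Sigma^1_n$ sentence is then a witness in $L[G]$, and hence in $V_{A'}$. For $n=3$ the agreement is Shoenfield's theorem, so assume $n\geq4$.

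Let $a=(\gamma,u)$ be a system, let $p\in\PP(u)$, and let $\varphi$ be a $\Pi^1_j$ sentence with names over $a$ as parameters. Define $(a,p)\Vdash\varphi$ by recursion on $j$.
\begin{itemize}
\item If $j=1$, it means that $p$ forces $\varphi$ with respect to $\PP(u)$ over $L_\gamma$.
\item If $\varphi$ is $\forall y\,\neg\psi(y)$ with $\psi\in\Pi^1_{j-1}$, it means that there are no extension $a'=(\gamma',u')$ of $a$, condition $p'\leq p$ in $\PP(u')$, and name $\dot y$ over $a'$ such that $(a',p')\Vdash\psi(\dot y)$.
\end{itemize}
Over $L_{\omega_1}$ this relation is $\Delta_1$ for $j=1$ and $\Pi_{j-1}$ for $j>1$. It persists when $a$ is extended and $p$ is strengthened. For $j>1$ this is immediate. For $j=1$ it follows from Lemma \ref{predense} and the absoluteness of $\Pi^1_1$ formulas to transitive models of $\mathsf{ZF}^-$.

Let $\pi\in L_\gamma$ be a permutation of a set of ordinals, extended by the identity. It acts on systems, conditions, and names by moving coordinates, and it maps the extensions of $a$ onto those of $\pi a$. By induction on $j$,
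\begin{equation}\label{symmetry}
(a,p)\Vdash\varphi\iff(\pi a,\pi p)\Vdash\pi\varphi.
\end{equation}

\begin{lemma}\label{truth}
Let $1\leq j\leq n-2$, and let $\varphi$ be a $\Pi^1_j$ sentence with names over some $a_\alpha$. Then $\varphi$ holds in $L[G]$ if and only if $(a_\eta,p)\Vdash\varphi$ for some $\eta$ and some $p\in G$.
\end{lemma}

\begin{proof}
For $j=1$, use the forcing theorem over $L_{\gamma_\eta}$ and $\Pi^1_1$-absoluteness. Now let $\varphi$ be $\forall y\,\neg\psi(y)$.

Suppose that $(a_\eta,p)\Vdash\varphi$ with $p\in G$, but that $\varphi$ fails in $L[G]$. By the induction hypothesis and persistence, $(a_{\eta'},p')\Vdash\psi(\dot y)$ for some $\eta'\geq\eta$, $p'\leq p$, and $\dot y$. This contradicts the definition of $\Vdash$.

For the converse, take any $p\in\PP$, and increase $\alpha$ so that $p\in\PP(u_\alpha)$. Let $Z$ be the set of extensions $a'$ of $a_\alpha$ such that $(a',p')\Vdash\psi(\dot y)$ for some $p'\leq p$ and $\dot y$. This set is $\Sigma_{j-1}$, and $j-1\leq n-3$, so some $a_\eta$ decides it. If $a_\eta\notin Z$, then $(a_{\max(\alpha,\eta)},p)\Vdash\varphi$. So the conditions that, together with some $a_\eta$, force either $\varphi$ or some $\psi(\dot y)$ are dense in $\PP$. If $\varphi$ holds in $L[G]$, the induction hypothesis excludes conditions of the second kind from $G$.
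\end{proof}

\begin{proof}[Proof of Lemma \ref{family}(3)]
By the Tarski--Vaught argument it is enough to prove the following. If $\psi$ is $\Pi^1_{n-2}$, $x\in V_A$, and $L[G]\models\psi(x,y)$ for some $y$, then $L[G]\models\psi(x,z)$ for some $z\in V_A$.

By Lemma \ref{truth}, $(a_\alpha,p)\Vdash\psi(\dot x,\dot y)$ for some $\alpha$ and $p\in G$, where $\dot x$ is a name for $x$ with support contained in $J_A$. Let $q\leq p$ be arbitrary, and take $\delta\geq\alpha$ with $q\in\PP(u_\delta)$. Let $Z$ be the set of extensions $(\gamma',u')$ of $a_\delta$ for which there is an involution $\pi\in L_{\gamma'}$ of $\dom u'$ such that:
\begin{itemize}
\item $\pi$ exchanges $\omega\setminus A$ with a set disjoint from $\dom u_\delta$, and fixes everything else;
\item $u'\circ\pi=u'$.
\end{itemize}
The set $Z$ is $\Sigma_1$ with parameters. Every extension $(\gamma,v)$ of $a_\delta$ has an extension in $Z$: copy the sets $v(k)$, for $k\in\omega\setminus A$, to new coordinates, and increase $\gamma$. Hence an $a_\eta$ that decides $Z$ must belong to $Z$. Fix such an $a_\eta$ and a witness $\pi$.

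We have $\pi a_\eta=a_\eta$ and $\pi\dot x=\dot x$. By persistence and (\ref{symmetry}),
$$(a_\eta,\pi p)\Vdash\psi(\dot x,\pi\dot y).$$
The support of $\pi\dot y$ is contained in $J_A$. Moreover, $\pi p$ is compatible with $q$, because at each of its coordinates in $\dom q$ it agrees with $p$. So, densely below $p$, there are conditions $r$ such that $(a_\eta,r)\Vdash\psi(\dot x,\dot z)$ for some $\eta$ and some $\dot z$ with support contained in $J_A$. One of them lies in $G$. By Lemma \ref{truth}, the value of its $\dot z$ is the required $z\in V_A$.
\end{proof}

\section{Open problems}\label{open}

For $n\geq3$, the $n$-critical triples are well-founded over $\ACA_0$ if $\Pi^1_n$ has the basis property, and they are not if $\Sigma^1_n$ has number uniformization. This is enough to determine what $\ZFC$ decides, but it does not say what happens in a universe where both properties fail.

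\begin{question}
Let $n\geq3$. Does $\ZFC$ prove that if one $n$-critical triple is well-founded over $\ACA_0$, then all of them are? Does the well-foundedness of all of them imply the basis property for $\Pi^1_n$?
\end{question}

Our second question concerns the base theory in Theorem \ref{main}(2). The argument of Remark \ref{comprehension} shows that $\Sigma^1_n\AC$ cannot be weakened to $\Pi^1_{n-1}\CA$ whenever $\Sigma^1_n$ has number uniformization.

\begin{question}
Does $\ZFC$ prove, for every $n\geq2$, that there is a $(\Sigma^1_n,\Pi^1_n,\Sigma^1_n)$-chain over $\Pi^1_{n-1}\CA$?
\end{question}

\end{document}
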